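# ORIENTED INTERSECTION GRAPHS, REDUCING SPHERES, AND DEHN FILLING

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Wu's theorem that an annular and a reducible Dehn filling of a simple 3-manifold have distance at most 2. The arcs in which two surfaces meet are oriented by linear algebra, and the bound is read off at a source or a sink. No sutured manifolds, laminations or Scharlemann cycles are used.

## §0. INTRODUCTION

A compact orientable 3-manifold is *simple* when it contains no essential sphere, disk, annulus or torus. Dehn filling may create one of these, and the filled manifold is accordingly called reducible, $\partial$-reducible, annular or toroidal. Let $T$ be a torus boundary component of a simple manifold $M$, and write $M(\gamma)$ for the filling along a slope $\gamma$ on $T$. If $M(\gamma_1)$ and $M(\gamma_2)$ both fail to be simple, the geometric intersection number $\Delta=\Delta(\gamma_1,\gamma_2)$ is small. Table 0.1 lists the sharp bounds when one of the fillings is reducible.

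| Surface in $M(\gamma_1)$ | disk | sphere | annulus | torus |
|---|---|---|---|---|
| Bound on $\Delta$ | 0 [Sch] | 1 [GLu2] | 2 [Wu1] | 3 [Oh, Wu2] |

Table 0.1: Bounds when $M(\gamma_2)$ is reducible

Our subject is the annulus entry, which is Theorem 5.1 of [Wu1].

**Theorem 3.2.** *Let $\gamma_1,\gamma_2$ be slopes on a torus boundary component $T$ of a simple manifold $M$, with $M(\gamma_1)$ annular and $M(\gamma_2)$ reducible. Then $\Delta(\gamma_1,\gamma_2)\le 2$.*

An example of Hayashi and Motegi [HM] attains the bound. Wu's proof combines sutured manifold hierarchies, essential laminations, Scharlemann cycles, and the first two entries of the table. Qiu [Q] gave another proof. The shortest one we know is that of Lee, Oh and Teragaito [LOT], which constructs smaller surfaces from $x$-faces and two-cornered cycles. It also relies on the first two entries of the table, on Wu's lemmas about Scharlemann cycles, and on bounds for parallel edges going back to [GLi]. That proof gives extra information when $\Delta=2$, a case later classified by Lee [Le]. We do not recover these refinements.

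The proof below uses none of these tools, nor the parity rule. The annulus and the sphere meet $M$ in punctured surfaces, which intersect in arcs. We orient the arcs so that those parallel on the annulus point the same way, and so that no face on the sphere is a directed cycle. Some puncture $x$ of the sphere is then a source or a sink, and the arcs ending at $x$ must be pairwise nonparallel on the annulus. If the annulus has $n$ punctures, there are $\Delta n$ such arcs, but there is room for fewer than $3n$. In one case the sphere is replaced by a disk.

The same orientations prove Theorems 4.1 and 4.6 of [Wu1]. This is not needed for Theorem 3.2.

**Theorem 4.1.** *Let $M$ be irreducible, $\partial$-irreducible and atoroidal, with $H_2(M,\partial M-T)\neq0$. Then $\Delta(\gamma_1,\gamma_2)\le1$ in each of the following cases:*

*(1) $M(\gamma_1)$ is toroidal, and $M(\gamma_2)$ is reducible or $\partial$-reducible;*

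*(2) $M$ is simple, $M(\gamma_1)$ is annular, and $M(\gamma_2)$ is reducible.*

Several ideas are borrowed. Intersection graphs and innermost directed cycles are as in [GLi, CGLS], and counting changes of orientation is as in [GLu1]. Lemma 2.2 is a finite form of the Burns–Hale argument [BH]. Lemma 2.3 adapts the Betti number argument for local indicability of 3-manifold groups [Ho]. Together they imitate Gabai's procedure of decomposing until only a torus is left [Ga], which Wu also uses. Extreme positions in an ordering bound Euler characteristics in work of Duncan–Howie [DH] and Louder–Wilton [LW], and Calegari [Ca] relates edge orientations to foliations. Parallel edges are studied through $I$-bundles in [BCSZ]. What appears to be new is the orientation of Section 2 and its use on the reducing sphere.

Section 1 chooses the surfaces, Section 2 orients the arcs, and Sections 3 and 4 prove the two theorems.

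**Notations and Conventions.** Manifolds and surfaces are compact and orientable. We write $N(Y)$ for a regular neighborhood of $Y$ in $M$, and $E(Y)$ for the closure of its complement. Cohomology has real coefficients. Besides routine cut and paste, we use four textbook facts [Ha, He, Wa].

(F1) An incompressible surface is $\pi_1$-injective.

(F2) The genera of the boundary components of a 3-manifold $N$ add up to at most $b_1(N)$.

(F3) In an irreducible 3-manifold, a connected incompressible surface that is $\partial$-compressible along a boundary torus is a $\partial$-parallel annulus.

(F4) An incompressible annulus in $T^2\times I$ is $\partial$-parallel or isotopic to a vertical annulus.

## §1. THE INTERSECTION GRAPHS

In Sections 1–3 we assume the hypotheses of Theorem 3.2, and put $W=M(\gamma_2)$. Since $M(\gamma_1)$ is annular, $\partial W=\partial M-T$ is nonempty. Every surface in $M(\gamma_i)$ is taken to meet the attached solid torus in meridian disks, called its *vertices*.

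Let $F_1$ be an essential annulus in $M(\gamma_1)$ with the fewest vertices. Let $q$ be the least number of vertices of a reducing sphere in $W$. We choose $F_2$ as follows.

CASE D. *$\partial W$ is a torus, and has a compressing disk in $W$ with at most $q/2$ vertices.* Let $F_2$ be a compressing disk with the fewest vertices.

CASE S. *Otherwise.* Let $F_2$ be a reducing sphere with $q$ vertices.

Let $n_i$ be the number of vertices of $F_i$, and put $P_i=F_i\cap M$. Since $M$ is simple, $n_1\ge1$ and $n_2\ge2$. Each $P_i$ is incompressible, since surgery on a compressing disk would give a surface of the same kind as $F_i$ with fewer vertices. Neither is a $\partial$-parallel annulus, so by (F3) neither is $\partial$-compressible along a boundary torus. As $\partial P_2$ lies on tori, the usual isotopies arrange that:

(a) on $T$, each component of $\partial P_1$ meets the $n_2$ components of $\partial P_2$ in cyclic order, going around $\Delta$ times;

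(b) every arc and circle of $P_1\cap P_2$ is essential in both surfaces.

An *edge* is an arc of $P_1\cap P_2$ with both ends on $T$. A *ghost edge* is an arc with exactly one end on $T$. Ghost edges occur only in Case D, and are not counted as edges. The vertices and edges form a graph $\Gamma_i$ on $F_i$. We note that

(c) no edge is homotopic into $T$ rel endpoints.

Indeed, the double of $P_1$ along $T$ is incompressible in the double of $M$ along $T$. An edge doubles to an essential loop on this surface, and (F1) applies.

A *disk face* of $\Gamma_i$ is a disk component of $P_i$ cut along the edges. Its boundary alternates between edges and arcs on $T$, and by (b) its interior misses the other surface. A disk face of $\Gamma_1$ with two edges is a *bigon*. A *family* is a class of edges that are parallel in $P_1$. Consecutive edges of a family cobound a bigon.

**Lemma 1.1.** *Let $e$ be the number of families and $g$ the number of ghost edges. Then $e+g\le3n_1$, and the inequality is strict if $g=0$.*

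*Proof.* We first show that no two ghost edges are parallel in $P_1$. In Case D the frontier of a regular neighborhood of $\partial W\cup F_2$ in $W$ is a sphere with $2n_2\le q$ vertices. It is a reducing sphere, for otherwise $W$ would be a solid torus. It therefore has the fewest possible vertices, so, as above, its intersection $Q$ with $M$ is not $\partial$-compressible along $T$. But the rectangle between two adjacent parallel ghost edges would contain a disk bounded by an arc on $T$ and an arc on $Q$ joining different components of $\partial Q$. This is a $\partial$-compressing disk.

Thus the ghost edges, together with one edge from each family, are disjoint, pairwise nonparallel, essential arcs in $P_1$. A maximal system of such arcs cuts $P_1$ into hexagons. Hence it has $-3\chi(P_1)=3n_1$ members, and some member meets $\partial F_1$. $\square$

**Lemma 1.2.** *Suppose $\partial W$ is a torus, and an annulus $A\subset M$ joins a curve on $\partial W$ to an essential curve $c$ of $P_2$, with $A\cap P_2=c$. Then we are in Case D, and $c$ is parallel in $P_2$ to $\partial F_2$.*

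*Proof.* By (F1), $c$ is nontrivial in $\pi_1(M)$. So the union of $A$ with a disk on $F_2$ bounded by $c$ is a compressing disk for $\partial W$. In Case S one of the two choices would have at most $q/2$ vertices, which is excluded. In Case D the minimality of $n_2$ forces $c$ to enclose every vertex. $\square$

## §2. ORIENTING THE EDGES

**Definition 2.1.** A *complex* is a union $Y$ of $T$, a nonempty set of edges, and some disk faces of $\Gamma_1$ or $\Gamma_2$ all of whose edges lie in that set. Once the edges are oriented, a disk face is *coherent* if its edges all point the same way around its boundary.

The pair $(Y,T)$ has cells only in dimensions 1 and 2. So an element of $H^1(Y,T)$ is an assignment of real weights to the oriented edges of $Y$, changing sign under reversal, whose sum around each face of $Y$ is zero.

**Lemma 2.2.** *Let $\mathcal F$ be a set of disk faces. Suppose $H^1(Y,T)\ne0$ for every complex $Y$ whose faces belong to $\mathcal F$. Then the edges can be oriented so that no face in $\mathcal F$ is coherent.*

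*Proof.* We show by induction on its size that any set $\mathcal E$ of edges can be oriented so that no face in $\mathcal F$ with all its edges in $\mathcal E$ is coherent. If $\mathcal E\neq\emptyset$, let $Y$ consist of $T$, $\mathcal E$ and these faces, and choose a nonzero $w\in H^1(Y,T)$. Orient the edges of nonzero weight so that their weights are positive, and orient the others by induction. A face with an edge of nonzero weight is not coherent, because its weights sum to zero. The remaining faces are not coherent by induction. $\square$

**Lemma 2.3.** *Let $Y$ be a complex with $H^1(Y,T)=0$, and let $V$ be the union of $N(Y)$ with the ball components of $E(Y)$.*

*(1) Either $V=M$, or the frontier of $V$ is a single torus, not parallel to $T$.*

*(2) If $\partial M\ne T$, then $\partial M-T$ is a torus, and $E(Y)$ consists of a collar of this torus and some balls.*

*Proof.* (1) The map $H^1(Y)\to H^1(T)$ is injective, so $b_1(N(Y))\le2$. Since $T$ is a boundary component of $N(Y)$, (F2) shows that the others are spheres and at most one torus $S$. Each sphere bounds a ball in $M$. This ball misses $T$, so it is a component of $E(Y)$. If $S$ were parallel to $T$, then $V$ would be a collar of $T$ containing an edge, contrary to (c).

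(2) Now $V\ne M$, and $S$ separates $T$ from $\partial M-T$. If $S$ were compressible, a sphere would separate them too, contradicting irreducibility. As $M$ is atoroidal, $S$ is parallel to a boundary torus other than $T$. $\square$

The next lemma is where the reducibility of $W$ excludes the situation in Lemma 2.3(2).

**Lemma 2.4.** *If every face of a complex $Y$ is a bigon of $\Gamma_1$ or a disk face of $\Gamma_2$, then $H^1(Y,T)\ne0$.*

*Proof.* Suppose not. By Lemma 2.3, $\partial W$ is a torus $T'$, and $E(Y)$ consists of balls and a collar $U$ of $T'$.

Call a component of $P_2$ cut along some set of edges a *piece*. Pieces are planar, and are $\pi_1$-injective in $M$. So a piece in a ball is a disk, and a piece in $U$ is a disk or an annulus. A piece containing a curve parallel to $\partial F_2$ contains $\partial F_2$, since no edge can enter the annulus between the two. Lemma 1.2 therefore gives:

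$(*)$ *If the core of an annular piece is joined to $T'$ by an annulus otherwise disjoint from $P_2$, then we are in Case D and the piece contains $\partial F_2$.*

*Step 1: Cutting along $P_2$ and the bigons.* The components of $P_2\cap E(Y)$ are pieces. In Case D, the one containing $\partial F_2$ is a vertical annulus in $U$. By (F4), any other annulus among them is parallel into $\partial U-T'$. One with a maximal region of parallelism would have its core joined to $T'$ as in $(*)$. So all the other components are disks.

Cut $E(Y)$ along $P_2$, and then along the bigons not in $Y$. The result $X$ is a copy of $M$ cut along $P_2$ and all the bigons. Apart from the vertical annulus in Case D, each cut is along a disk missing $T'$, and merely splits off a ball. Hence $X$ consists of balls and one further component $R$. In Case S, $R$ is a collar of $T'$. In Case D, $R$ is a solid torus, on which $T'$ cut along $\partial F_2$ is a longitudinal annulus.

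*Step 2: The boundary of $X$.* Call the part of $\partial X$ coming from the two sides of $P_2$ *horizontal*. Its components are copies of pieces. The rest of $\partial X$, omitting $T'$ in Case S, is made of copies of bigons and parts of $\partial M$. It is an $I$-bundle over a closed 1-manifold, so it consists of annuli, which we call *vertical*.

A horizontal component other than a disk must be an annulus on $\partial R$. Its core is nontrivial in $\pi_1(R)$, so it is joined to $T'$ by an annulus in $R$. By $(*)$, all horizontal components are disks, except for two annuli in Case D containing the two copies of $\partial F_2$. These annuli are $\pi_1$-injective, so no vertical annulus joins one of them to a disk. Consequently, any component of $\partial X$ containing a horizontal disk is a sphere, made of two such disks and one vertical annulus.

*Step 3: The contradiction.* In Case S, Step 2 says that the torus $\partial R-T'$ is a sphere.

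In Case D, it says that each ball of $X$ is a product $D^2\times I$ with vertical boundary $\partial D^2\times I$. It also says that $\partial R$ consists of two horizontal and two vertical annuli. These are longitudinal, so $R$ is a product in the same way. Regluing along the bigons shows that $M$ cut along $P_2$ is a connected $I$-bundle whose horizontal boundary is two copies of $P_2$. It is therefore $P_2\times I$, and $W$ cut along $F_2$ is $F_2\times I$. Then $W$ is a solid torus, whereas it was assumed reducible. $\square$

## §3. ANNULAR FILLING AND REDUCIBLE FILLING

A vertex of $\Gamma_2$ is a *source* if no edge enters it, and a *sink* if no edge leaves it. Ghost edges play no part in this definition.

**Lemma 3.1.** *Suppose the edges are oriented so that no disk face of $\Gamma_2$ is coherent. Then $\Gamma_2$ has a source or sink $x$. If there are ghost edges, $x$ can be chosen so that not all of them end at $x$.*

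*Proof.* If there are ghost edges, fix a vertex $v$ at which one ends. Suppose that every vertex, except possibly $v$, has both an entering and a leaving edge. Following edges forwards produces a directed cycle, unless $v$ exists and is a sink. In that case, start at another vertex and follow edges backwards.

Since $F_2$ is a sphere or a disk, we may choose an innermost disk $D\subset F_2$ bounded by an embedded directed cycle. The vertex $v$ is not interior to $D$, because its ghost edge leads to $\partial F_2$. If an edge ran through the interior of $D$, we could prolong it forwards and backwards until the path met $\partial D$ or itself. This would give a directed cycle bounding a smaller disk. So the interior of $D$ contains no edge, and hence no vertex. Then $D\cap P_2$ is a coherent disk face, a contradiction. $\square$

**Theorem 3.2.** *Let $\gamma_1,\gamma_2$ be slopes on a torus boundary component $T$ of a simple manifold $M$, with $M(\gamma_1)$ annular and $M(\gamma_2)$ reducible. Then $\Delta(\gamma_1,\gamma_2)\le 2$.*

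*Proof.* By Lemmas 2.2 and 2.4, we can orient the edges so that no bigon of $\Gamma_1$ and no disk face of $\Gamma_2$ is coherent. Let $x$ be the vertex given by Lemma 3.1. After reversing all the edges if necessary, $x$ is a source.

Consider a family of $k$ edges. Since its bigons are not coherent, its edges all point the same way. Their heads are thus $k$ consecutive points of $\partial P_1\cap\partial P_2$ along $\partial P_1$, and so are their tails. No head lies on $\partial x$, so $k<n_2$ by (a). By (a) again, at most one tail lies on $\partial x$.

Each family therefore accounts for at most one of the $\Delta n_1$ points of $\partial x\cap\partial P_1$. The other points are ends of ghost edges. By Lemmas 1.1 and 3.1,

$$\Delta n_1\le e<3n_1\quad\text{if } g=0,\qquad\qquad \Delta n_1\le e+(g-1)<3n_1\quad\text{if } g>0.$$

In either case $\Delta\le2$. $\square$

## §4. MANIFOLDS WITH NONZERO RELATIVE HOMOLOGY

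When $H_2(M,\partial M-T)\ne0$, we can dispense with Lemma 2.4 and make every disk face of both graphs noncoherent. This improves the count.

**Theorem 4.1.** *Let $M$ be irreducible, $\partial$-irreducible and atoroidal, with $H_2(M,\partial M-T)\neq0$. Then $\Delta(\gamma_1,\gamma_2)\le1$ in each of the following cases:*

*(1) $M(\gamma_1)$ is toroidal, and $M(\gamma_2)$ is reducible or $\partial$-reducible;*

*(2) $M$ is simple, $M(\gamma_1)$ is annular, and $M(\gamma_2)$ is reducible.*

*Proof.* Assume $\Delta\ge1$. Let $F_2$ be a reducing sphere in $M(\gamma_2)$ if there is one, and a compressing disk for its boundary otherwise. Let $F_1$ be a reducing sphere in $M(\gamma_1)$ if there is one, and otherwise an essential torus in (1) or an essential annulus in (2). Choose each with the fewest vertices.

Then $n_i\ge1$, and each $P_i$ is incompressible and is not a $\partial$-parallel annulus. One of the $F_i$ is closed, so every arc of $P_1\cap P_2$ is an edge. We obtain (a)–(c) as in Section 1. The proofs of Lemmas 2.2, 2.3 and 3.1 apply unchanged.

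We claim that every complex $Y$ has $H^1(Y,T)\ne0$. Otherwise take $V$ as in Lemma 2.3, so that $H^1(V,T)=0$. If $\partial M\neq T$, the closure $U$ of $M-V$ is a collar of $\partial M-T$. If $\partial M=T$, then $U$ is empty or is bounded by a compressible torus, in which case it is a solid torus or lies in a ball. In all cases $H^1(M,V)=0$, and hence $H^1(M,T)=0$. By Lefschetz duality, $H_2(M,\partial M-T)$ is isomorphic to the torsion-free group $H^1(M,T;\mathbb Z)$, so it vanishes too. This contradiction proves the claim.

By Lemmas 2.2 and 3.1, we may orient the edges so that no disk face of either graph is coherent and $\Gamma_2$ has a source $x$. There are $m=\Delta n_1n_2/2$ edges. Their ends divide $\partial P_1\cap T$ into $2m$ *corners*. Call a corner *mixed* if it joins a head to a tail, and let $s$ be the number of mixed corners.

Let $f$ be a component of $P_1$ cut along the edges, with $k_f$ corners. If $f$ is a disk, it is not coherent, so at least two of its corners are not mixed. Otherwise $\chi(f)\le0$. In both cases $f$ has at most $k_f-2\chi(f)$ mixed corners. Summing over $f$ gives

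$$s\le 2m-2(\chi(P_1)+m)=-2\chi(P_1)\le2n_1 .$$

On the other hand, $\partial x$ cuts $\partial P_1\cap T$ into $\Delta n_1$ arcs. Each begins and ends at a tail, and contains at most $n_2-1$ heads. There are $\Delta n_1n_2/2$ heads in all, so more than half of these arcs contain one. Each such arc has at least two mixed corners. Hence $\Delta n_1<s\le 2n_1$, and $\Delta\le1$. $\square$

## REFERENCES

[BCSZ] S. Boyer, M. Culler, P. Shalen and X. Zhang, *Characteristic subsurfaces and Dehn filling*, Trans. Amer. Math. Soc. 357 (2005); arXiv:math/0211379.

[BH] R. Burns and V. Hale, *A note on group rings of certain torsion-free groups*, Canad. Math. Bull. 15 (1972).

[Ca] D. Calegari, *Foliations transverse to triangulations of 3-manifolds*, Comm. Anal. Geom. 8 (2000).

[CGLS] M. Culler, C. Gordon, J. Luecke and P. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987).

[DH] A. Duncan and J. Howie, *The genus problem for one-relator products of locally indicable groups*, Math. Z. 208 (1991).

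[Ga] D. Gabai, *Foliations and the topology of 3-manifolds II*, J. Differential Geom. 26 (1987).

[GLi] C. Gordon and R. Litherland, *Incompressible planar surfaces in 3-manifolds*, Topology Appl. 18 (1984).

[GLu1] C. Gordon and J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989).

[GLu2] C. Gordon and J. Luecke, *Reducible manifolds and Dehn surgery*, Topology 35 (1996).

[Ha] A. Hatcher, *Notes on basic 3-manifold topology*.

[He] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, 1976.

[HM] C. Hayashi and K. Motegi, *Dehn surgery on knots in solid tori creating essential annuli*, Trans. Amer. Math. Soc. 349 (1997).

[Ho] J. Howie, *On locally indicable groups*, Math. Z. 180 (1982).

[Le] S. Lee, *Reducing and annular Dehn fillings*, Trans. Amer. Math. Soc. 359 (2007).

[LOT] S. Lee, S. Oh and M. Teragaito, *Reducing Dehn fillings and small surfaces*, Proc. London Math. Soc. 92 (2006); arXiv:math/0303156.

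[LW] L. Louder and H. Wilton, *Stackings and the W-cycles conjecture*, Canad. Math. Bull. 60 (2017); arXiv:1410.2540.

[Oh] S. Oh, *Reducible and toroidal 3-manifolds obtained by Dehn fillings*, Topology Appl. 75 (1997).

[Q] R. Qiu, *Reducible Dehn surgery and annular Dehn surgery*, Pacific J. Math. 192 (2000).

[Sch] M. Scharlemann, *Producing reducible 3-manifolds by surgery on a knot*, Topology 29 (1990).

[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

[Wu1] Y.-Q. Wu, *Sutured manifold hierarchies, essential laminations, and Dehn surgery*, J. Differential Geom. 48 (1998); arXiv:math/9704224.

[Wu2] Y.-Q. Wu, *Dehn fillings producing reducible manifolds and toroidal manifolds*, Topology 37 (1998).
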